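\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bN{\mathbb N} \def\bQ{\mathbb Q} \def\bR{\mathbb R} \def\bZ{\mathbb Z}
\def\ba{\mathbf a} \def\bb{\mathbf b}
\def\cA{\mathcal A} \def\cB{\mathcal B} \def\cC{\mathcal C}
\def\cE{\mathcal E} \def\cH{\mathcal H} \def\cW{\mathcal W}
\def\Bad{\mathbf{Bad}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1 \rangle}

\begin{document}

\title[Kaufman measures for almost every lattice]{Kaufman measures and square-root Fourier decay for almost every lattice}
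\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every planar lattice, we show that the badly approximable slopes carry measures with any Fourier decay exponent below the optimal value $1/2$, if an arbitrarily small amount of negative mass is allowed. Countably many inhomogeneous conditions may be imposed as well. For probability measures, we reach any exponent below $2/5$ in the homogeneous case, and any exponent below $1/3$ in the inhomogeneous case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kaufman's measures}

For $\gamma \in \bR$, put
\[
\Bad_\gamma = \{ x \in \bR : \inf_{n \in \bN} n \| nx - \gamma \| > 0 \},
\qquad \Bad = \Bad_0.
\]
The set $\Bad$ has Lebesgue measure $0$ and Hausdorff dimension $1$. Kaufman \cite{Kau} discovered that it supports probability measures $\nu$ with the following properties, where $s < 1$ is arbitrary and $\eta > 0$ is small:
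\begin{enumerate}[(i)]
\item (Frostman exponent $s$) For every bounded interval $J$,
\begin{equation} \label{Frostman}
\nu(J) \ll |J|^s.
\end{equation}
\item (Decay exponent $\eta$) For every $\xi \in \bR$,
\begin{equation} \label{Decay}
\widehat \nu(\xi) \ll (1 + |\xi|)^{-\eta}.
\end{equation}
\end{enumerate}
Queff\'elec and Ramar\'e \cite{QR} obtained any $\eta < 1/9$. Polynomial decay has since been proved for Gibbs measures \cite{JS} and for Patterson--Sullivan measures \cite{BDy}, and explicit exponents for the latter were recently given by Lequen and Sahlsten \cite{LS}. Pollington, Velani, Zafeiropoulos and Zorin \cite{PVZZ} conjectured that such measures exist on each $\Bad_\gamma$. By letting the shift vary, Chow, Zafeiropoulos and Zorin \cite{CZZ} constructed a planar analogue on
\[
\cB = \{ (x, \gamma) : x \in \Bad \cap \Bad_\gamma \},
\]
with any decay exponent below $1/30$.

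By Plancherel's theorem, no non-zero measure on a null set has a decay exponent above $1/2$. The central question, raised in \cite[\S 7]{JS} and again in \cite[\S 1.4]{CZZ}, is whether one can get arbitrarily close to $1/2$, that is, whether $\Bad$ is a Salem set. We study this question with the lattice $\bZ^2$ replaced by a typical one.

The badly approximable slopes of a lattice $\Lambda \subset \bR^2$ form the set
\[
\Bad(\Lambda) = \Bigl\{ \alpha \in \bR : \liminf_{(q,p) \in \Lambda, \ |q| \to \infty} |q| \cdot |q \alpha - p| > 0 \Bigr\}.
\]
If $\Lambda$ has basis $(a,c), (b,d)$, then a change of variables shows that $\Bad(\Lambda)$ is the image of $\Bad$ under $x \mapsto (c + dx)/(a + bx)$. For $b \ne 0$, this is an affine copy of $\iota_t(\Bad)$, where $t = a/b$ and
\[
\iota_t(x) = \frac1{x+t} \qquad (x \ne -t).
\]
Affine maps preserve \eqref{Frostman} and \eqref{Decay}, so only the parameter $t$ matters. Rational $t$ give $\Bad$ itself.

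A real measure $\nu$ is \emph{carried by} a Borel set $E$ if $|\nu|(\bR \setminus E) = 0$. Our first result attains the optimal range of exponents.

\begin{thm} \label{SignedThm}
Let $\gamma_1, \gamma_2, \ldots \in \bR$, and put
\begin{equation} \label{Edef}
E = \Bad \cap \bigcap_{i=1}^\infty \Bad_{\gamma_i}.
\end{equation}
For almost every $t \in \bR$, the following holds. If $\eta < 1/2$ and $\delta > 0$, then $\iota_t(E)$ carries a real measure $\nu$ satisfying \eqref{Decay} and
\begin{equation} \label{Mass}
\nu(\bR) = 1, \qquad |\nu|(\bR) < 1 + \delta.
\end{equation}
\end{thm}

We can remove the negative mass altogether, at some cost in the exponent.

\begin{thm} \label{PositiveThm}
For almost every $t \in \bR$, the following holds. If $s < 1$ and $\eta < 2/5$, then $\iota_t(\Bad)$ carries a probability measure satisfying \eqref{Frostman} and \eqref{Decay}. For $\eta < 1/3$, the same is true with $\Bad$ replaced by the set \eqref{Edef}.
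\end{thm}

To our knowledge, no exponent above $1/4$ was previously available on any M\"obius image of $\Bad$.

These theorems do not settle whether $\Bad$ is a Salem set, and they fall short of it in two ways. They exclude a null set of lattices, which could contain $\bZ^2$. Moreover, the measures that achieve square-root decay are not known to be positive, or to be supported on a compact subset of the set in question.

\subsection{Winning sets and exceptional lattices}

We call a Borel set $E \subseteq \bR$ \emph{ample} if
\[
E^* = \bigcap_{r \in \bQ} (E + r)
\]
has Hausdorff dimension $1$. Any Borel set that is winning for Schmidt's game is ample. Indeed, for fixed $\alpha$, the $\alpha$-winning sets have dimension $1$, and form a class closed under translations and countable intersections \cite{Sch}. Einsiedler and Tseng \cite{ET} showed that
\[
\{ x \in \bR: \liminf_{|n| \to \infty} |n| \cdot \| nx - \gamma \| > 0 \}
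\]
is $\alpha$-winning, for some $\alpha > 0$ that does not depend on $\gamma$. All but countably many of its elements lie in $\Bad_\gamma$. Therefore the set \eqref{Edef} is ample.

The following is our most general result. We write $\cH^\kappa$ for $\kappa$-dimensional Hausdorff measure.

\begin{thm} \label{GeneralThm}
Let $\kappa \in (0,1]$. Suppose either that $E$ is ample and $p = 4$, or that $E = \Bad$ and $p = 6$. Put
\[
\beta = \frac p2 - 2 + \kappa.
\]
Then, for $\cH^\kappa$-almost every $t \in \bR$, the following hold for all $s \in (0,1)$ and $\delta > 0$.
\begin{enumerate}[(a)]
\item If $\eta < \beta/p$, then a compact subset of $\iota_t(E)$ supports a probability measure satisfying \eqref{Frostman} and \eqref{Decay}.
\item If $\eta < \beta/(p-1)$, then $\iota_t(E)$ carries a probability measure satisfying \eqref{Frostman} and \eqref{Decay}.
\item If $\eta < \beta/(p-2)$, then $\iota_t(E)$ carries a real measure satisfying \eqref{Decay} and \eqref{Mass}.
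\end{enumerate}
\end{thm}

The case $\kappa = 1$ contains Theorems \ref{SignedThm} and \ref{PositiveThm}.

\subsection{Some consequences for Fourier dimension}

Two definitions are in common use, and we follow the terminology of Ekstr\"om, Persson and Schmeling \cite{EPS}. The \emph{Fourier dimension} $\dim_{\mathrm F}(E)$ of a Borel set $E \subseteq \bR$ is the supremum of the numbers $2 \eta \le 1$ such that $E$ carries a probability measure satisfying \eqref{Decay}. For the \emph{compact Fourier dimension} $\dim_{\mathrm{FC}}(E)$, the measure must be supported on a compact subset of $E$. The latter is the notion used in \cite{CZZ, HY}.

\begin{cor}
Let $\kappa \in (0,1]$. For $\cH^\kappa$-almost every $t \in \bR$, we have
\[
\dim_{\mathrm F}(\iota_t(\Bad)) \ge \frac{2 + 2\kappa}5,
\qquad
\dim_{\mathrm{FC}}(\iota_t(\Bad)) \ge \frac{1 + \kappa}3.
\]
In particular, almost every lattice $\Lambda$ satisfies
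\[
\dim_{\mathrm F}(\Bad(\Lambda)) \ge 4/5, \qquad \dim_{\mathrm{FC}}(\Bad(\Lambda)) \ge 2/3.
\]
\end{cor}

The closest precedent that we know is a theorem of Ekstr\"om \cite{Eks}: every Borel subset of $\bR$ is mapped to a Salem set by some $C^1$ diffeomorphism. His maps depend on infinitely many random parameters, and his bound deteriorates to $0$ as the required smoothness increases. Here the maps are M\"obius transformations, so they preserve the diophantine meaning of the set, and there is only one parameter.

\begin{remark}
It is also asked in \cite{CZZ} whether $\cB$, which has Hausdorff dimension $2$, is a Salem set. It is not. The first marginal of a measure on $\cB$ inherits its Fourier decay and is carried by the null set $\Bad$, so the decay exponent is at most $1/2$.
\end{remark}

\subsection{The new ideas}

Kaufman's method bounds every Fourier coefficient of a given measure. We instead allow some coefficients to be too large, and then cancel them. If these coefficients are small in $L^1$ or in $L^2$, then they can be cancelled by adding a small function. That function does not live on the required set, so we convert it into a measure that does, at the cost of a smaller function, and we continue indefinitely. The scheme is in the spirit of Menshov's correction theorem. Examples in \cite{EPS} already show that adding a measure can improve Fourier decay.

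To see that large coefficients are rare, we average over the frequency and the lattice together. The resulting family of phases is curved, and the theorem of Carleson, Sj\"olin and H\"ormander gives square-root cancellation in $L^4$. For $\Bad$ we obtain it in $L^6$, using the decoupling theorem of Bourgain and Demeter. As in \cite{PS, BHS}, we decouple over a short range of scales and iterate. What closes the induction is a symmetry of continued fractions: restricting the measure to a cylinder has the effect of restricting the lattice parameter to the \emph{reversed} cylinder. The reversed cylinders barely overlap, so the pieces reassemble into one average over lattices.

\subsection*{Organisation}

Section \ref{prelims} collects the tools that we need. In Section \ref{symbolic}, we introduce a self-similar measure on $\Bad$ and describe the symmetry. Section \ref{moments} contains the fourth and sixth moment estimates, and Section \ref{correction} contains the correction procedure. We deduce Theorem \ref{GeneralThm} in Section \ref{final}.

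\subsection*{Notation}

We use the Vinogradov symbols $\ll$ and $\asymp$, and write $e(x) = e^{2 \pi i x}$ and $\jp \xi = 1 + |\xi|$. The Fourier transform of a finite Borel measure $\sigma$ is $\widehat \sigma(\xi) = \int e(-\xi x) \d \sigma(x)$, and $\| \sigma \|$ is its total variation. We identify integrable functions with measures. For $\sigma$ supported in $(-t, \infty)$, we put
\[
\Phi_\sigma(\xi, t) = \int e \Bigl( \frac{-\xi}{x+t} \Bigr) \d \sigma(x).
\]
This is the Fourier transform of $(\iota_t)_* \sigma$.

\section{Preliminaries} \label{prelims}

\subsection{Continued fractions}

Let $\ba = (a_1, \ldots, a_n) \in \bN^n$. Define $p_j$ and $q_j$ by $p_{-1} = q_0 = 1$, $p_0 = q_{-1} = 0$ and
\begin{equation} \label{recursion}
p_j = a_j p_{j-1} + p_{j-2}, \qquad q_j = a_j q_{j-1} + q_{j-2} \qquad (1 \le j \le n).
\end{equation}
We write $q(\ba) = q_n$, and
\[
g_\ba(x) = [0; a_1, \ldots, a_{n-1}, a_n + x] = \frac{p_n + x p_{n-1}}{q_n + x q_{n-1}}, \qquad I_\ba = g_\ba([0,1]).
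\]
The following facts are classical, see \cite{QR, RS}. We have $q_n p_{n-1} - q_{n-1} p_n = \pm 1$ and $q_{j+2} \ge 2 q_j$, as well as $|I_\ba| \asymp q(\ba)^{-2}$. Reversing $\ba$ does not change $q(\ba)$. For a concatenation, we have
\begin{equation} \label{concat}
q(\ba) q(\bb) \le q(\ba \bb) \le 2 q(\ba) q(\bb).
\end{equation}
If neither of $\ba, \bb$ is a prefix of the other, then $I_\ba$ and $I_\bb$ have disjoint interiors.

\subsection{Oscillatory integrals}

The first tool is H\"ormander's form \cite[Theorem 1.2]{Hor} of the Carleson--Sj\"olin estimate \cite{CS}, specialised to bounded functions.

\begin{thm}[Carleson--Sj\"olin, H\"ormander] \label{CSH}
Let $A \in C_c^\infty(\bR^2 \times \bR)$. Let $\phi(z,x)$ be real and smooth near the support of $A$, and suppose the vectors $\partial_x \nabla_z \phi$ and $\partial_x^2 \nabla_z \phi$ are linearly independent there. Then, for $q > 4$, $N \ge 1$ and $F \in L^\infty(\bR)$,
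\[
\Bigl\| \int e(N \phi(z,x)) A(z,x) F(x) \d x \Bigr\|_{L^q(\bR^2)} \ll_{\phi, A, q} N^{-2/q} \| F \|_\infty.
\]
\end{thm}

The second is decoupling for the parabola \cite{BD}. For a complex measure $\sigma$, put
\[
\cE \sigma(z) = \int e(z_1 u + z_2 u^2) \d \sigma(u) \qquad (z \in \bR^2).
\]

\begin{thm}[Bourgain--Demeter] \label{decoupling}
Let $K \ge 1$ and $c, \eps \in (0,1)$. Let $\sigma_1, \sigma_2, \ldots$ be complex measures, supported respectively on subintervals of $[0,2]$ that have disjoint interiors and lengths in $[c/K, 1/(cK)]$. Put $W(z) = K^{-4} (1 + |z|/K^2)^{-100}$. Then
\[
K^{-4} \int_{|z| \le K^2} \Bigl| \sum_j \cE \sigma_j \Bigr|^6 \d z
\ll_{c, \eps} K^\eps \Biggl( \sum_j \Bigl( \int_{\bR^2} |\cE \sigma_j|^6 W \d z \Bigr)^{1/3} \Biggr)^3.
\]
\end{thm}

This is usually stated for functions on the cells of a grid, as in \cite[Theorem 1.1]{BD2}. To reduce to that case, note that each of our intervals lies in a cell of one of two grids of mesh $\asymp 1/K$, and that each cell contains $O(1)$ of them. We may therefore split into $O(1)$ subfamilies and make an affine change of variables. We pass from functions to measures by weak approximation and dominated convergence.

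We shall also need to smooth $\Phi_\sigma$. Given $\eps \in (0,1)$, fix an integer $M > 1/\eps$ and a real function $\omega \in C_c^\infty((-1/4, 1/4))$ of integral $1$ whose moments of orders $1, \ldots, M$ vanish. Put $\omega_N(v) = N^{1+\eps} \omega(N^{1+\eps} v)$.

\begin{lemma} \label{smoothing}
Let $\lambda$ be a probability measure on $[0,1]$. If $1 \le N \le \xi \le 2N$ and $t \ge 1$, then
\[
\Phi_{\lambda * \omega_N}(\xi, t) = \int \Phi_\lambda(\xi, t+v) \omega_N(v) \d v = \Phi_\lambda(\xi, t) + O_\eps(N^{-1}).
\]
\end{lemma}

\begin{proof}
The first equality is Fubini's theorem. For the second, note that $\partial_t^{M+1} \Phi_\lambda \ll N^{M+1}$ when $t \ge 1/2$. By Taylor's theorem, the error is $O(N^{-\eps(M+1)})$.
\end{proof}

\subsection{Three norms}

For $\eta, b \ge 0$, $p \ge 1$ and $0 < s \le 1$, define
\begin{gather*}
[\sigma]_\eta = \sup_{\xi \in \bR} \jp \xi^\eta |\widehat \sigma(\xi)|, \qquad
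\{ \sigma \}_s = \sup_J \frac{|\sigma(J)|}{|J|^s}, \\
\| \sigma \|_{p,b} = \Bigl( \int_\bR |\widehat \sigma(\xi)|^p \jp \xi^b \d \xi \Bigr)^{1/p},
\end{gather*}
where $J$ ranges over bounded intervals of positive length. The first two are countably subadditive along series that converge in total variation.

\begin{lemma} \label{cutoff}
If $\chi \in C_c^\infty(\bR)$ then, with implied constants independent of $\sigma$,
\[
[\chi \sigma]_\eta \ll [\sigma]_\eta, \qquad
\| \chi \sigma \|_{p,b} \ll \| \sigma \|_{p,b}, \qquad
[\chi \sigma]_{b/p} \ll \| \sigma \|_{p,b}.
\]
\end{lemma}

\begin{proof}
Use $\widehat{\chi \sigma} = \widehat \chi * \widehat \sigma$ and $\jp \xi \le \jp \zeta \jp{\xi - \zeta}$, together with Young's inequality and the rapid decay of $\widehat \chi$.
\end{proof}

The proof applies equally to any tempered distribution whose Fourier transform is a function.

\section{Symbolic dynamics} \label{symbolic}

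In this section and the next, we fix $\eps \in (0, 1/10)$. Implied constants may depend on $\eps$ and on the objects chosen in terms of it.

\subsection{A self-similar measure}

Let $Q \ge 6$ be an integer. There are $\gg Q^2$ reduced fractions in $(0,1)$ with denominator at most $Q$, and each has a continued fraction expansion of length $O(\log Q)$, where these two implied constants are absolute. We may therefore fix $Q$ so large that, for some $m$, there is a set $\cA \subset \bN^m$ with
\[
\# \cA \ge (2Q)^{2 - 2\eps}, \qquad q(\ba) \le Q \quad (\ba \in \cA).
\]
We call the elements of $\cA$ \emph{blocks}. Their entries are at most $Q$.

Let $\mu$ be the law of the continued fraction in $[0,1]$ obtained by concatenating independent, uniformly random blocks. Its support is a compact subset of $\Bad$. If $\ba$ consists of $k$ blocks, then $q(\ba) \le (2Q)^k$ by \eqref{concat}, so its probability satisfies
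\[
w(\ba) := (\# \cA)^{-k} \le q(\ba)^{2\eps - 2}.
\]

For $K \ge 2$, let $\cW(K)$ be the set of concatenations $\ba$ of blocks that are minimal, under deletion of final blocks, subject to $q(\ba)^2 \ge K$. By \eqref{concat}, these words have $q(\ba)^2 \asymp K$. The corresponding intervals $I_\ba$ have disjoint interiors and lengths $\asymp 1/K$, whence $\# \cW(K) \ll K$. Writing $\mu_\ba = (g_\ba)_* \mu$, we have
\begin{equation} \label{selfsimilar}
\mu = \sum_{\ba \in \cW(K)} w(\ba) \mu_\ba, \qquad \max_{\ba \in \cW(K)} w(\ba) \le K^{\eps - 1}.
\end{equation}
An interval of length $1/K$ meets $O(1)$ of the intervals $I_\ba$, so
\begin{equation} \label{muFrostman}
\{ \mu \}_{1 - \eps} < \infty.
\end{equation}

\subsection{Reversed cylinders}

We abbreviate $\Phi = \Phi_\mu$ and $\Phi_\ba = \Phi_{\mu_\ba}$.

\begin{lemma} \label{reversal}
There exists $c \in (0,1)$ such that if $K$ is sufficiently large and $N > 0$, then
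\[
\sum_{\ba \in \cW(K)} \int_{1/2}^{Q+2} \int_{N/2}^{3N} |\Phi_\ba|^6 \d \xi \d t
\ll K^2 \int_1^{Q+1} \int_{cN/K}^{N/(cK)} |\Phi|^6 \d \xi \d t.
\]
\end{lemma}

\begin{proof}
Let $\ba = (a_1, \ldots, a_n) \in \cW(K)$, and note that $n \ge 2$ because $K$ is large. For $t \in [1/2, Q+2]$, put
\[
P_j = p_j + t q_j, \qquad t_\ba = P_n / P_{n-1}.
\]
Then $q_n P_{n-1} - q_{n-1} P_n = \pm 1$, so
\[
\frac1{g_\ba(x) + t} = \frac{q_n + x q_{n-1}}{P_n + x P_{n-1}} = \frac{q_{n-1}}{P_{n-1}} \pm \frac1{P_{n-1}^2 (x + t_\ba)}.
\]
As $|\Phi|$ is even in $\xi$, we obtain
\begin{equation} \label{symmetry}
|\Phi_\ba(\xi, t)| = |\Phi(\xi / P_{n-1}^2, t_\ba)|.
\end{equation}
The entries of $\ba$ are bounded, so $P_{n-1}^2 \asymp K$. Moreover, the derivative of $t_\ba$ with respect to $t$ is $\pm P_{n-1}^{-2}$. Hence $(\xi, t) \mapsto (\xi / P_{n-1}^2, t_\ba)$ is injective, with Jacobian of size $P_{n-1}^{-4} \asymp K^{-2}$, and the new frequency is $\asymp N/K$.

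It remains to locate the ranges of the maps $t \mapsto t_\ba$, and to bound their overlap. The numbers $P_j$ obey the recursion \eqref{recursion}, with $P_{-1} = 1$ and $P_0 = t$. Therefore
\[
t_\ba = [a_n; a_{n-1}, \ldots, a_2, a_1 + 1/t] \in [1, Q+1].
\]
Suppose an irrational number $y$ equals $t_\ba$, for some $\ba$ and $t$. Since $a_1 + 1/t > 1$, the continued fraction of $y$ begins with $a_n, \ldots, a_2$. As
\[
q(a_n, \ldots, a_2) = q(a_2, \ldots, a_n) \asymp K^{1/2},
\]
and denominators grow exponentially, there are $O(1)$ possibilities for $n$. Each one determines $a_2, \ldots, a_n$, and there are at most $Q$ choices for $a_1$. Thus $y$ arises from $O(1)$ words $\ba$. Changing variables in \eqref{symmetry} and summing over $\ba$ completes the proof.
\end{proof}

\section{Moment estimates} \label{moments}

\subsection{The fourth moment}

\begin{prop} \label{fourth}
Let $\lambda$ be a probability measure on $[0,1]$ with $\{ \lambda \}_{1-\eps} < \infty$. Then
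\[
\int_1^7 \int_N^{2N} |\Phi_\lambda(\xi, t)|^4 \d \xi \d t \ll_\lambda N^{9\eps - 1} \qquad (N \ge 1).
\]
\end{prop}

\begin{proof}
By Lemma \ref{smoothing}, we may replace $\lambda$ by $F = \lambda * \omega_N$, with an error of $O(N^{-3})$. This function is supported on $[-1/4, 5/4]$, and
\[
\| F \|_\infty \ll N^{(1+\eps)\eps} \le N^{2\eps}.
\]
Put $z = (\xi/N, t)$ and $\phi(z,x) = -z_1/(x + z_2)$. With $u = 1/(x+z_2)$, we compute that
\[
\partial_x \nabla_z \phi = (u^2, -2 z_1 u^3), \qquad \partial_x^2 \nabla_z \phi = (-2u^3, 6 z_1 u^4).
\]
The determinant of these vectors is $2 z_1 u^6$. We may thus apply Theorem \ref{CSH}, with a function $A$ that equals $1$ on $[1,2] \times [1,7] \times [-1/4, 5/4]$ and is supported where $z_1 > 1/2$ and $x + z_2 > 1/2$. Taking $q$ close to $4$ and using H\"older's inequality, we find that
\[
N^{-1} \int_1^7 \int_N^{2N} |\Phi_F|^4 \d \xi \d t \ll N^{\eps - 2} \| F \|_\infty^4 \ll N^{9 \eps - 2}. \qedhere
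\]
\end{proof}

\subsection{The sixth moment}

\begin{prop} \label{sixth}
The measure $\mu$ of Section \ref{symbolic} satisfies
\[
D(N) := \int_1^{Q+1} \int_N^{2N} |\Phi(\xi, t)|^6 \d \xi \d t \ll N^{6 \eps - 2} \qquad (N \ge 1).
\]
\end{prop}

\begin{proof}
Let $N$ be large, and put $K = N^{1/16}$ and $\cW = \cW(K)$.

\medskip
\textbf{Step I: comparison with the parabola.} Let
\[
\Omega = [3N/4, 5N/2] \times [3/4, Q + 3/2].
\]
For $z \in \bR^2$ with $|z| \le N^{1/4}$, define $T_z : \Omega \to \bR^2$ by
\[
T_z(\xi_0, t_0) = \Bigl( \xi_0 - z_1, \ t_0 + \frac{z_2}{\xi_0 - z_1} \Bigr).
\]
This map is injective and preserves Lebesgue measure. As $N$ is large, we have
\begin{equation} \label{sandwich}
[N, 2N] \times [1, Q+1] \subseteq T_z(\Omega) \subseteq [N/2, 3N] \times [1/2, Q+2].
\end{equation}

Fix $(\xi_0, t_0) \in \Omega$ for now, and write $(\xi, t) = T_z(\xi_0, t_0)$. For $x \in [0,1]$ and $u = \iota_{t_0}(x)$, we have
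\[
\frac{-\xi}{x+t} = \frac{-\xi u}{1 + z_2 u/\xi} = -\xi_0 u + z_1 u + z_2 u^2 + O(z_2^2/N).
\]
Define $\sigma_\ba = e(-\xi_0 u) \cdot (\iota_{t_0})_* \mu_\ba$. Then
\begin{equation} \label{compare}
\Phi_\ba(T_z(\xi_0, t_0)) = \cE \sigma_\ba(z) + O(N^{-1/2}) \qquad (\ba \in \cW, \ |z| \le N^{1/4}).
\end{equation}

\medskip
\textbf{Step II: decoupling.} The measures $\sigma_\ba$ are supported on the intervals $\iota_{t_0}(I_\ba) \subset [0,2]$. These have disjoint interiors and lengths $\asymp 1/K$, uniformly in $t_0$. Theorem \ref{decoupling} and H\"older's inequality give
\[
K^{-4} \int_{|z| \le K^2} \Bigl| \sum_{\ba \in \cW} w(\ba) \cE \sigma_\ba \Bigr|^6 \d z
\ll K^\eps \Bigl( \sum_{\ba \in \cW} w(\ba)^3 \Bigr)^2 \sum_{\ba \in \cW} \int |\cE \sigma_\ba|^6 W \d z.
\]
The weights $w(\ba)$ sum to $1$, so $\sum_\ba w(\ba)^3 \le K^{2\eps - 2}$ by \eqref{selfsimilar}. Further, we have $|\cE \sigma_\ba| \le 1$ and
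\[
\int_{\bR^2} W \d z \ll 1, \qquad \int_{|z| > N^{1/4}} W \d z \ll N^{-3}.
\]
We now insert \eqref{compare} on both sides. Recalling \eqref{selfsimilar} and that $\# \cW \ll K$, we arrive at
\begin{multline*}
K^{-4} \int_{|z| \le K^2} |\Phi(T_z(\xi_0, t_0))|^6 \d z \\
\ll K^{5\eps - 4} \sum_{\ba \in \cW} \int_{|z| \le N^{1/4}} |\Phi_\ba(T_z(\xi_0, t_0))|^6 W(z) \d z + N^{-3}.
\end{multline*}
Integrating over $(\xi_0, t_0) \in \Omega$ and applying \eqref{sandwich} yields
\[
D(N) \ll K^{5\eps - 4} \sum_{\ba \in \cW} \int_{1/2}^{Q+2} \int_{N/2}^{3N} |\Phi_\ba|^6 \d \xi \d t + N^{-2}.
\]

\medskip
\textbf{Step III: induction on scales.} By Lemma \ref{reversal}, we now have
\[
D(N) \ll K^{5\eps - 2} \sup \{ D(N') : cN/K \le N' \le N/(cK) \} + N^{-2}.
\]
As $N$ is large, each such $N'$ lies in $[1,N]$. Putting $D^*(N) = N^{2 - 6\eps} D(N)$, we infer that there is a constant $C$ such that
\[
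D^*(N) \le C K^{-\eps} \sup_{1 \le N' \le N} D^*(N') + C
\]
for all large $N$. Choose $N_0$ so that this holds, with $C K^{-\eps} \le 1/2$, whenever $N \ge N_0$. The function $D^*$ is bounded on bounded intervals. Hence, for any $L \ge N_0$,
\[
\sup_{[1,L]} D^* \le \max \Bigl\{ \sup_{[1,N_0]} D^*, \ 2C \Bigr\},
\]
and the right-hand side does not depend on $L$.
\end{proof}

\section{Correcting a measure} \label{correction}

In this section, we convert mean value estimates into pointwise decay. The estimates are needed for a whole sequence of measures, which converges to a smooth density.

\begin{defn}
Let $p > 2$, $b > 0$ and $0 < s_0 \le 1$. A Borel set $E \subseteq \bR$ is \emph{$(p,b,s_0)$-rich} if there exist a non-empty bounded open interval $I$, a smooth function $\rho : I \to (0,\infty)$, and finite positive measures $\nu_1, \nu_2, \ldots$, each supported on a compact subset of $E$, such that
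\[
\sup_k \, (\| \nu_k \|_{p,b} + \{ \nu_k \}_{s_0}) < \infty
\]
and
\[
\int \varphi \d \nu_k \to \int \varphi \rho \d x \qquad (\varphi \in C_c(I)).
\]
\end{defn}

\begin{prop} \label{correct}
Let $E$ be $(p,b,s_0)$-rich, let $0 < s < s_0$, and let $\eta, \delta > 0$.
\begin{enumerate}[(a)]
\item If $\eta < b/p$, then a compact subset of $E$ supports a probability measure satisfying \eqref{Frostman} and \eqref{Decay}.
\item If $\eta < b/(p-1)$, then $E$ carries a probability measure satisfying \eqref{Frostman} and \eqref{Decay}.
\item If $\eta < b/(p-2)$, then $E$ carries a real measure satisfying \eqref{Decay} and \eqref{Mass}.
\end{enumerate}
\end{prop}

For part (a), we normalise any non-zero $\nu_k$, and apply the last estimate of Lemma \ref{cutoff} with $\chi = 1$ on its support. For the rest of this section, we retain the notation of the definition and the proposition.

\subsection{A single correction}

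\begin{lemma} \label{single}
Let $r \in \{1,2\}$ and $0 < \eta < b/(p-r)$. Let $f, \chi \in C_c^\infty(I)$ be real, with $0 \le \chi \le 1$, and with $\chi = 1$ on the support of $f$. Let $\theta > 0$. Then there exist a measure of the form $\lambda = (f/\rho) \nu_k$ and a real function $h$ such that
\[
[f - \lambda - \chi h]_\eta < \theta, \qquad \{ f - \lambda \}_s < \theta, \qquad \| \lambda \| < \| f \|_1 + \theta.
\]
If $r = 1$, then $h$ is continuous and $\| h \|_\infty < \theta$. If $r = 2$, then $\| h \|_2 < \theta$.
\end{lemma}

\begin{proof}
Put $\lambda_k = (f/\rho) \nu_k$ and $\sigma_k = f - \lambda_k$. As $k \to \infty$, we have $\| \lambda_k \| \to \| f \|_1$, and $\int \varphi \d \sigma_k \to 0$ for any continuous function $\varphi$.

We have $|\sigma_k|(J) \ll |J|^{s_0}$, uniformly in $k$. The distribution functions $F_k$ of the measures $\sigma_k$ are therefore equicontinuous and tend to $0$ pointwise. They are constant on either side of $I$, so $\| F_k \|_\infty \to 0$. Now
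\[
|\sigma_k(J)| \ll \min \{ |J|^{s_0}, \| F_k \|_\infty \} \le |J|^s \| F_k \|_\infty^{1 - s/s_0},
\]
and hence $\{ \sigma_k \}_s \to 0$.

Next, the functions $\widehat \sigma_k$ are uniformly bounded and tend to $0$ pointwise, whilst $\| \sigma_k \|_{p,b} \ll 1$ by Lemma \ref{cutoff}. Put $b' = \eta(p-r) < b$. For $L \ge 1$, we have
\[
\| \sigma_k \|_{p,b'}^p \le \int_{-L}^L |\widehat \sigma_k(\xi)|^p \jp \xi^{b'} \d \xi + O(L^{b' - b}).
\]
Letting $k \to \infty$ and then $L \to \infty$ shows that $\| \sigma_k \|_{p,b'} \to 0$.

Let $\tau > 0$, and consider the set of large coefficients
\[
S_k = \{ \xi \in \bR : |\widehat \sigma_k(\xi)| > \tau \jp \xi^{-\eta} \}.
\]
It is symmetric about the origin, and
\[
\int_{S_k} |\widehat \sigma_k|^r \d \xi \le \tau^{r-p} \| \sigma_k \|_{p,b'}^p \to 0 \qquad (k \to \infty).
\]
Let $h_k$ be the inverse Fourier transform of $\widehat \sigma_k 1_{S_k}$, which is real. If $r = 1$, then $h_k$ is continuous and $\| h_k \|_\infty \to 0$. If $r = 2$, then $\| h_k \|_2 \to 0$. The Fourier transform of $\sigma_k - h_k$ is at most $\tau \jp \xi^{-\eta}$ in modulus, and $\chi \sigma_k = \sigma_k$. Lemma \ref{cutoff} thus gives
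\[
[\sigma_k - \chi h_k]_\eta \ll_{\chi, \eta} \tau.
\]
We finish by choosing $\tau$ small, and then $k$ large.
\end{proof}

\subsection{Positive measures}

\begin{proof}[Proof of Proposition \ref{correct}(b)]
Write $\| \sigma \|_* = [\sigma]_\eta + \{ \sigma \}_s$, and note that $|\sigma(\bR)| \le \| \sigma \|_*$. Let $\cC$ be the set of functions in $L^1(I)$ that are sums of countably many non-negative members of $C_c^\infty(I)$. It contains every non-negative $g \in C_c(I)$. Indeed, some non-negative member of $C_c^\infty(I)$ lies below $g$ and accounts for at least half of its integral, and we may subtract this and repeat.

We claim that if $g \in \cC$ and $\theta > 0$, then there exist $g' \in \cC$ and a finite positive measure $\lambda$, carried by $E$, such that
\begin{equation} \label{PositiveStep}
\| g - \lambda - g' \|_* \le \theta, \qquad \| g' \|_1 \le \tfrac34 \| g \|_1.
\end{equation}
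Observe that the first inequality entails $\| \lambda \| \le \| g \|_1 + \theta$.

First, suppose $g \in C_c^\infty(I)$ and $g \ne 0$. Choose smooth functions $\chi_0, \chi$ with values in $[0,1]$, compactly supported in $\{ g > 0 \}$, such that $\chi = 1$ on the support of $\chi_0$ and $\| \chi_0 g \|_1 \ge \frac23 \| g \|_1$. Apply Lemma \ref{single} to $f = \chi_0 g/2$, with $r = 1$ and with a small number $\theta'$ in place of $\theta$. The resulting measure $\lambda$ is positive. Put
\[
g' = g - f + \chi h.
\]
We have $g - f \ge g/2$, and this is bounded away from zero on the support of $\chi$. Thus, if $\theta'$ is small, then $g'$ is a non-negative member of $C_c(I)$, and
\[
\| g' \|_1 \le \tfrac23 \| g \|_1 + \theta' |I| \le \tfrac34 \| g \|_1.
\]
Moreover, we have $g - \lambda - g' = f - \lambda - \chi h$ and $\{ \chi h \}_s \le \theta' |I|^{1-s}$. Hence \eqref{PositiveStep} holds for small $\theta'$.

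In general, write $g = \sum_{j \ge 1} f_j$ with $0 \le f_j \in C_c^\infty(I)$. We apply the special case to each $f_j$, with $2^{-j} \theta$ in place of $\theta$, and sum. All of the series converge in total variation, so the claim follows.

Now fix a non-negative $g_0 \in C_c^\infty(I)$ of integral $1$. For $n = 1, 2, \ldots$, apply the claim to $g_{n-1}$ with $\theta = 2^{-n-1}$, to obtain $\lambda_n$ and $g_n$. Then $\| g_n \|_1 \le (3/4)^n$ and $\sum_n \| \lambda_n \| < \infty$. The positive measure $\nu = \sum_n \lambda_n$ is carried by $E$, and
\[
g_0 - \nu = \sum_{n=1}^\infty (g_{n-1} - \lambda_n - g_n)
\]
in total variation. Consequently $\| g_0 - \nu \|_* \le 1/2$. This shows that $\| \nu \|_* < \infty$ and $\nu(\bR) \ge 1/2$, so $\nu / \nu(\bR)$ has the required properties.
\end{proof}

\subsection{Real measures}

\begin{proof}[Proof of Proposition \ref{correct}(c)]
We claim that if $g \in L^1(I)$ is real and $\theta > 0$, then there exist a real $g' \in L^1(I)$ and a real measure $\lambda$, carried by $E$, such that
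\[
[g - \lambda - g']_\eta \le \theta, \qquad \| \lambda \| \le \| g \|_1 + \theta, \qquad \| g' \|_1 \le \theta.
\]
For $g \in C_c^\infty(I)$, this follows from Lemma \ref{single} with $r = 2$ and $g' = \chi h$, because $\| \chi h \|_1 \le |I|^{1/2} \| h \|_2$. In general, write $g = \sum_{j \ge 1} f_j$ in $L^1$, where the functions $f_j \in C_c^\infty(I)$ are real and $\sum_j \| f_j \|_1 \le \| g \|_1 + \theta/2$. Applying the special case to each $f_j$, with $2^{-j-1} \theta$ in place of $\theta$, and summing, proves the claim.

Fix $g_0$ as before, and let $\theta \in (0,1)$. For $n = 1, 2, \ldots$, apply the claim to $g_{n-1}$ with $2^{-n} \theta$ in place of $\theta$, to obtain $\lambda_n$ and $g_n$. The measure $\nu = \sum_n \lambda_n$ is carried by $E$ and satisfies $\| \nu \| \le 1 + 2\theta$. Telescoping as before gives $[g_0 - \nu]_\eta \le \theta$. In particular, we have $[\nu]_\eta < \infty$ and $\nu(\bR) \ge 1 - \theta$. For small $\theta$, the measure $\nu/\nu(\bR)$ therefore satisfies \eqref{Decay} and \eqref{Mass}.
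\end{proof}

\section{Polynomial Fourier decay} \label{final}

We now prove Theorem \ref{GeneralThm}. The set $E^* \subseteq E$ is invariant under rational translations, and $\Bad^* = \Bad$. Since $\iota_{t+1}(E^*) = \iota_t(E^*)$, we need only consider $t \in [2,3]$. The theorem follows from Proposition \ref{correct} and the next result, applied along sequences $b \to \beta$ and $s_0 \to 1$.

\begin{prop}
Under the assumptions of Theorem \ref{GeneralThm}, let $0 < b < \beta$ and $0 < s_0 < 1$. Then $\iota_t(E^*)$ is $(p,b,s_0)$-rich for $\cH^\kappa$-almost every $t \in [2,3]$.
\end{prop}

\begin{proof}
Fix $\eps \in (0,1/10)$ with $s_0 \le 1 - \eps$ and $b < \beta - 10 \eps$. There is a probability measure $\lambda$, supported on a compact subset of $E^* \cap [0,1]$, such that $\{ \lambda \}_{1-\eps} < \infty$ and
\begin{equation} \label{moment}
\int_1^7 \int_N^{2N} |\Phi_\lambda|^p \d \xi \d t \ll N^{1 - p/2 + 9\eps} \qquad (N \ge 1).
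\end{equation}
For $p = 4$, this comes from Frostman's lemma \cite[Theorem 8.8]{Mat} and Proposition \ref{fourth}. For $p = 6$, we take $\lambda = \mu$, and use \eqref{muFrostman} and Proposition \ref{sixth}.

Let $\lambda_k$ be $1/k$ times the sum of the translates of $\lambda$ by $j/k$, for $0 \le j < 3k$. This measure has mass $3$, is supported on a compact subset of $E^* \cap [0,4]$, and satisfies $\{ \lambda_k \}_{s_0} \le 3 \{ \lambda \}_{s_0} < \infty$. As $k \to \infty$, it converges weakly to $\lambda * 1_{[0,3]}$, whose density is $1$ on $(1,3)$. For $t \in [2,3]$, put
\[
\nu_{k,t} = (\iota_t)_* \lambda_k.
\]
Then $\sup_k \{ \nu_{k,t} \}_{s_0} < \infty$. On $I = \iota_t((1,3))$, these measures converge to the density $\rho(y) = y^{-2}$. As we are free to pass to a subsequence, it remains to show that the Borel set
\[
Z = \Bigl\{ t \in [2,3] : \liminf_{k \to \infty} \| \nu_{k,t} \|_{p,b} = \infty \Bigr\}
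\]
has $\cH^\kappa(Z) = 0$.

Suppose otherwise. By Frostman's lemma, there is a probability measure $\vartheta$ on $Z$ with $\{ \vartheta \}_\kappa < \infty$. Then
\[
\| \vartheta * |\omega_N| \|_\infty \ll N^{(1+\eps)(1-\kappa)} \le N^{1 - \kappa + \eps} \qquad (N \ge 1).
\]
For $0 \le r \le 3$ and $N \le \xi \le 2N$, Lemma \ref{smoothing} and H\"older's inequality therefore give
\begin{align*}
\int |\Phi_\lambda(\xi, t+r)|^p \d \vartheta(t)
&\ll \iint |\Phi_\lambda(\xi, t+r+v)|^p |\omega_N(v)| \d v \d \vartheta(t) + N^{-p} \\
&\ll N^{1 - \kappa + \eps} \int_1^7 |\Phi_\lambda(\xi, t)|^p \d t + N^{-p}.
\end{align*}
Since
\[
\widehat \nu_{k,t}(\xi) = \frac1k \sum_{j=0}^{3k-1} \Phi_\lambda(\xi, t + j/k),
\]
Minkowski's inequality and \eqref{moment} now yield
\[
\int \int_N^{2N} |\widehat \nu_{k,t}(\xi)|^p \d \xi \d \vartheta(t) \ll N^{2 - p/2 - \kappa + 10 \eps} = N^{10\eps - \beta},
\]
uniformly in $k$. Negative frequencies are handled by symmetry, and those with $|\xi| \le 1$ contribute $O(1)$. Multiplying by $N^b$ and summing over powers of two, we obtain
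\[
\sup_k \int \| \nu_{k,t} \|_{p,b}^p \d \vartheta(t) < \infty.
\]
Fatou's lemma then forces $\vartheta(Z) = 0$, which is a contradiction.
\end{proof}

\end{document}
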